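\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sel}{\op{Sel}}
\newcommand{\Gal}{\op{Gal}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sh}{\op{Sh}}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
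\newtheorem{Remark}[Th]{Remark}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\begin{document}

\title[Elliptic curves with vanishing Iwasawa invariants]{Unconditional counts of elliptic curves with vanishing Iwasawa invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq 5$, we show that $\gg_p X^{5/42}$ elliptic curves of height at most $X$, with distinct $j$-invariants, have trivial Selmer group over the cyclotomic $\Z_p$-extension. Along a sequence of $X$, the number of curves with trivial Selmer group is at least $X^{11/78-o(1)}$. We also show that for almost all primes slightly larger than $\log X$, the Selmer group is trivial for $100\%$ of the curves of analytic rank zero.
\end{abstract}

\maketitle

\section{Introduction}
Let $p\geq 5$ be a prime and $\Q^{\op{cyc}}$ the cyclotomic $\Z_p$-extension of $\Q$. Following B.~Mazur \cite{Maz72}, one attaches to an elliptic curve $E_{/\Q}$ with good ordinary reduction at $p$ its $p$-primary Selmer group over $\Q^{\op{cyc}}$. At a supersingular prime one uses instead the plus and minus Selmer groups of S.~Kobayashi. These groups are cotorsion over the Iwasawa algebra \cite{Kat,Kob}, so they have $\mu$- and $\lambda$-invariants. Let $\cZ_p^{\op{ord}}$ be the set of ordinary curves whose Selmer group is zero, let $\cZ_p^{\op{ss}}$ be the set of supersingular curves whose two signed Selmer groups are zero, and let $\cZ_p$ be their union. The curves in $\cZ_p$ have rank zero and $\mu=\lambda=0$.

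The height of a curve is the least value of $\max(|A|^3,B^2)$ over its integral models $y^2=x^3+Ax+B$. For a set $\mathcal S$ of isomorphism classes of curves, $\mathcal S(X)$ denotes the members of height at most $X$. The set $\cE$ of all curves satisfies $\#\cE(X)\asymp X^{5/6}$. Let $\mathcal J_p$ be the set of rank zero curves with good reduction at $p$. D.~Kundu and A.~Ray \cite[Theorems 4.3--4.5]{KR} proved that
\begin{equation}\label{KRbound}
\limsup_{X\to\infty}\frac{\#\cZ_p(X)}{\#\cE(X)}\geq \limsup_{X\to\infty}\frac{\#\mathcal J_p(X)}{\#\cE(X)}-\mathfrak d_p^{(1)}-(\text{explicit local terms}),
\end{equation}
where $\mathfrak d_p^{(1)}$ is the upper density of the curves with $\Sha(E/\Q)[p]\neq0$. They conjectured that $\limsup_X\#\cZ_p(X)/\#\mathcal J_p(X)$ tends to $1$ as $p\to\infty$ \cite[Conjecture 4.7]{KR}.

The term $\mathfrak d_p^{(1)}$ is the obstacle to applying \eqref{KRbound}. For $p=5$, Ray \cite{Ray} obtained a positive density unconditionally from the work of M.~Bhargava and A.~Shankar. For $p\geq7$ no useful bound for $\mathfrak d_p^{(1)}$ is known, and \eqref{KRbound} does not show that $\cZ_p$ is non-empty. (The densities in \cite{KR2} concern curves with large invariants, and the recent theorem of H.~Geng and S.~Zhai \cite{GZ} on $\mu=0$ concerns a fixed curve and large $p$.) The best counts we know of for a general $p$ come from a single family of quadratic twists. For a fixed curve and all sufficiently large $p$, the results of Kohnen--Ono \cite{KO} and James--Ono \cite{JO} give $\gg\sqrt Y/\log Y$ twists of discriminant at most $Y$ with trivial $p$-Selmer group. This amounts to $X^{1/12}/\log X$ curves of height at most $X$, all with the same $j$-invariant.

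We consider two questions.
\begin{enumerate}
\item For a fixed prime $p$, how large can $\cZ_p(X)$ be shown to be, with no hypothesis on ranks or Tate--Shafarevich groups?
\item How fast must $p$ grow with $X$ for the conjectured proportion to be provable?
\end{enumerate}
Our main result, proved as Theorem \ref{main}, addresses the first.

\begin{thA}
Let $p\geq5$ be any prime and $*\in\{\op{ord},\op{ss}\}$. For all large $X$, the curves in $\cZ_p^*(X)$ have $\gg_pX^{5/42}$ distinct $j$-invariants. Moreover,
\[\limsup_{X\to\infty}\ \#\cZ_p^*(X)/X^{\theta}=\infty\qquad\text{for every }\theta<11/78.\]
\end{thA}

For the second, let $\cA$ be the set of curves with $L(E,1)\neq0$. It has positive lower density \cite{BS}. The following is a consequence of Theorem \ref{average}.

\begin{thB}
Let $X\to\infty$, and suppose that $P/\log X\to\infty$ and $P\leq X^{1/3}$. For all but $o(P/\log P)$ primes $p\in(P,2P]$, we have $\#(\cA\cap\cZ_p)(X)\sim\#\cA(X)\gg\#\cE(X)$.
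\end{thB}

Neither theorem gives a positive density for a fixed $p\geq7$, which would correspond to the exponent $5/6$. The conjecture of Kundu and Ray, with its original order of limits, remains open.

Theorem A is proved by twisting a positive proportion of all curves at once. This requires information on twists at a prescribed prime which is uniform in the conductor $N$. Theorem \ref{twists} supplies a twist in $\cZ_p$ of discriminant at most $pN$, and a weighted count of such twists up to about $N^2$. The existence of a suitable twist at a prescribed prime is a question going back to V.~Kolyvagin. K.~Prasanna \cite{Pra} related it to congruences between forms of half-integral weight, and N.~Jochnowitz \cite{Joc} related such forms to $p$-adic properties of Heegner points. We apply the Taylor--Wiles method in weight $3/2$, in the form due to F.~Diamond \cite{Dia} and S.~Brochard \cite{Bro}. We then use R.~Borcherds' singular Shimura lift \cite{Bor} to produce a differential with poles at Heegner points (compare \cite{BO}), and finish with Kolyvagin's descent. The proof of Theorem B is short and independent of the rest.

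\section{Background and Preliminaries}

\subsection{} Throughout, $p\geq5$ and $\ell$ are primes, and $c_\ell(E)$ is the Tamagawa number. We count $1$ as a fundamental discriminant. For a fundamental discriminant $D$, write $\chi_D$ for its character and $E^D$ for the twist of $E$.

\begin{Lemma}\label{criterion}
Let $E$ have good reduction at $p$. If $\Sel_p(E/\Q)=0$ and $p\nmid\#\widetilde E(\F_p)\prod_\ell c_\ell(E)$, then $E\in\cZ_p$.
\end{Lemma}
\begin{proof}
The Selmer groups in question have Euler characteristic $1$ and no proper submodule of finite index. See \cite[Theorem 4.1, Proposition 4.14]{Gre} and \cite{Kim}, or \cite[\S3.1]{KR}.
\end{proof}

\begin{Definition}
Let $E_{/\Q}$ have conductor $N$, minimal discriminant $\Delta_E$ and newform $f=\sum a_nq^n$. We call $E$ \emph{admissible} if
\begin{enumerate}
\item $N$ is squarefree and prime to $6p$, and $p\nmid v_\ell(\Delta_E)$ for every $\ell\mid N$;
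\item $a_p\not\equiv\pm1$ and $a_2\not\equiv\pm3\pmod p$;
\item $E$ is supersingular at $p$, or $E[p]$ is wildly ramified at $p$.
\end{enumerate}
\end{Definition}

Until the end of Section \ref{sec3}, $E$ is admissible, $w=\pm1$ is its root number, and $\bar\rho$ is the representation on $E[p]$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item $\bar\rho$ is surjective.
\item If $p\nmid D$ and $\Sel_p(E^D/\Q)=0$, then $E^D\in\cZ_p$.
\item Let $p\nmid n$. No mod $p$ eigenform of weight $p-1$ or $2p-2$ and level prime to $p$ has $T_\ell$-eigenvalue $a_\ell/\ell$ for almost all $\ell\equiv1\pmod n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $\bar\rho$ were reducible, the semistable curve $E$ would be isogenous to one with a rational point of order $p$ \cite[\S5.4]{Ser}, and $a_p\equiv1$. The image is therefore irreducible. It contains a transvection, from inertia at $\ell\mid N$, and (1) follows. Each $c_\ell(E^D)$ is at most $4$ or equals $v_\ell(\Delta_E)$, so Lemma \ref{criterion} gives (2).

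The representation attached to a form as in (3) agrees with $\bar\rho(-1)$ over $\Q(\mu_n)$, hence on inertia at $p$. In both cases of the third admissibility condition, Serre's recipe gives it the weight $1+p(p-2)+(p-1)=p^2-p>2p-2$. This contradicts the minimality of that weight \cite[Theorem 4.5]{Edi}.
\end{proof}

Let $\fm$ be the Hecke ideal generated by $p$ and the $T_\ell-a_\ell$ for $\ell\nmid6Np$. Omitting finitely many $\ell$ will never affect a localization at $\fm$. Eisenstein series and unary theta series do not contribute to these localizations.

\subsection{}\label{forms} Put $e(x)=e^{2\pi ix}$. Let $\varrho$ be the Weil representation of $\op{Mp}_2(\Z)$, with basis $(\mathbf e_r)_{r\bmod 2N}$, for which the standard generators act by
\[\mathbf e_r\mapsto e(wr^2/4N)\mathbf e_r,\qquad \mathbf e_r\mapsto\frac{e(-w/8)}{\sqrt{2N}}\sum_se(-wrs/2N)\mathbf e_s.\]
A weakly holomorphic form of weight $3/2$ and type $\varrho$ is written
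\[g=\sum_rg_r\mathbf e_r,\qquad g_r=\sum_{D\equiv r^2\ (4N)}c_g(D,r)q^{wD/4N}.\]
Let $M^!(A)$ be the module of such forms with coefficients in a ring $A\subset\C$. Then $M^!(A)=M^!(\Z)\otimes A$ by \cite{McG}. For $\ell\nmid2N$, the coefficients of $T_\ell g$ are
\[c_g(\ell^2D,\ell r)+\left(\tfrac D\ell\right)c_g(D,r)+\ell\,c_g(D/\ell^2,r/\ell).\]
Cusp forms of type $\varrho$ correspond to holomorphic ($w=-1$) or skew-holomorphic ($w=1$) Jacobi cusp forms of weight $2$ and index $N$. By \cite{SZ,Sko} (see \cite[\S7]{BO}), there is a non-zero cusp form $g_0$ with $T_\ell g_0=a_\ell g_0$ for $\ell\nmid 2N$. We take $g_0\in M^!(\Z)$, not divisible by $p$.

We use the following facts about the Shimura--Waldspurger correspondence \cite{Wal}. Let $\sigma=\otimes\sigma_\ell$ be an irreducible cuspidal representation of the metaplectic group which contains a holomorphic form of weight $k+\frac12$ and does not consist of unary theta series. It corresponds to a cuspidal representation $\pi$ of $\op{PGL}_2$ of weight $2k$. We use the additive character $e(wx/4N)$, so that Hecke eigenvalues agree. Let $\ell$ be odd.
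\begin{enumerate}
\item[(W1)] If $\ell\nmid N$ and $\sigma_\ell$ is unramified, then so is $\pi_\ell$.
\item[(W2)] If $\sigma_\ell$ is a constituent of the principal series attached to $\xi$, then $\pi_\ell$ is a quadratic twist of a constituent of $\op{Ind}(\xi,\xi^{-1})$. If $\sigma_\ell$ is an odd Weil representation, then $\pi_\ell$ is a quadratic twist of the Steinberg representation.
\item[(W3)] If $\pi_\ell$ is an unramified twist of the Steinberg representation, then $\sigma_\ell$ has a Whittaker functional for just one of the two square classes of units.
\end{enumerate}

\subsection{} Call $(D,r)$ a \emph{fundamental pair} if $D$ is fundamental, $wD>0$ and $D\equiv r^2\pmod{4N}$.

\begin{Proposition}[Borcherds]\label{lift}
Let $(D,r)$ be a fundamental pair and $G\in M^!(\C)$. For a unique constant $c_0$,
\[\Sh_{D,r}G=c_0+\sum_{m,n\geq1}\chi_D(n)c_G(Dm^2,rm)q^{mn}\]
is a meromorphic form of weight $2$ on $\Gamma_0(N)$. The map $\Sh_{D,r}$ commutes with $T_\ell$ for $\ell\nmid 2N$. The differential $\Sh_{D,r}G\,dq/q$ has at most simple poles on $X_0(N)$. Its residue at a point $\tau\in Y_0(N)$ is a $\Z[1/6]$-linear combination of the numbers $c_G(D',s)/\sqrt{D'}$ for which $wD'<0$ and $\tau$ is a root of an integral form $[Na,b,c]$ of discriminant $DD'$.
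\end{Proposition}
\begin{proof}
We explain how to read this off from \cite{Bor}. Give the lattice $L'$ of integral forms $\lambda=[Na,b,c]$ the quadratic form $(b^2-4Nac)/(4N|D|)$, of signature $(2,1)$. It is dual to the even lattice $L=\{D\lambda:2N\mid b\}$. By \cite[\S3]{AE}, there is a form of weight $3/2$ for the Weil representation of $L$ whose coefficient attached to a vector $\lambda$ of discriminant $DD'$ is
\[C(\lambda)=\chi_D(\lambda)\sum_{rs\equiv b\ (2N),\ s^2\equiv D'\ (4N)}c_G(D',s).\]
Here $\chi_D(\lambda)$ is the genus character of \cite{GKZ}. Put $\lambda(\tau)=(Na\tau^2+b\tau+c)/|D|$. By \cite[Theorems 14.3 and 6.2]{Bor}, with $m^+=1$, the series
\[\text{constant}+\sum_{n\geq1}\ \sum_{\lambda=[0,b,c],\ b>0,\ c\bmod D}C(\lambda)e(n\lambda(\tau))\]
continues to a meromorphic form of weight $2$, holomorphic at the cusps. Its singular terms are $\pm C(\lambda)/(2\pi i\lambda(\tau))$, one for each pair $\pm\lambda$ of negative discriminant.

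Only $b=|D|m$ contributes to the series, and then $C(\lambda)=\chi_D(c)c_G(Dm^2,rm)$. Evaluating the Gauss sum shows that the series is $\sqrt D\,\Sh_{D,r}G$. At a root, $\lambda'(\tau)=\pm\sqrt{DD'}/|D|$, so $\lambda$ contributes $\pm C(\lambda)/\sqrt{D'}$ to the residue. Passing to $X_0(N)$ divides this by $1$, $2$ or $3$. Hecke equivariance is read off from the coefficients.
\end{proof}

As a check on the normalization, for $N=1$ and $D=-3$ the form $q^{-1}-2+248q^3-\cdots$ of \cite{Zag} lifts to $\frac13d\log j$.

\subsection{}\label{integral} Let $W$ be the ring of Witt vectors of $\Fbar$, and identify an algebraic closure of $W[1/p]$ with $\C$. Let $n$ be a multiple of $24N$ prime to $p$. Let $X(n)$ be the geometrically connected modular curve over $W$, let $\mathcal C$ be its divisor of cusps, and let $\mathcal R$ be the ring of functions on $X(n)\setminus\mathcal C$. For $k\in\frac12\Z$, the $q$-expansion principle identifies $\mathcal M_k=\eta^{2k}\mathcal R$ with the weakly holomorphic forms of weight $k$ on $\Gamma(n)$ with coefficients in $W$. The group $\op{Mp}_2(\Z)$ acts on these modules and on $\varrho$ through a double cover $\cG$ of $\SL_2(\Z/n)$, and $M^!(W)=(\mathcal M_{3/2}\otimes\varrho)^{\cG}$.

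Holomorphic forms of weight $k$ are the sections of a line bundle $\mathcal L_k$, and $\Omega^1\cong\mathcal L_2(-\mathcal C)$. If $h$ is a non-zero section of $\mathcal L_k$ modulo $p$, the valence formula for its norm to level one gives
\begin{equation}\label{valence}
\frac1{\#\cG}\sum_{\gamma\in\cG}\op{ord}_q(h|\gamma)\leq\frac k{12}.
\end{equation}

\section{Results for a fixed elliptic curve and varying twist}\label{sec3}
Let $\mathcal D_E$ be the set of fundamental discriminants $D$, prime to $p$, for which $E^D\in\cZ_p$.

\begin{Th}\label{twists}
Let $E$ be admissible.
\begin{enumerate}
\item There is $D\in\mathcal D_E$ with $|D|\leq pN$.
\item For each $\epsilon>0$ there is a constant $C$, depending only on $p$ and $\epsilon$, such that
\[\sum_{D\in\mathcal D_E,\ |D|\leq CN^{2+\epsilon}}|D|^{-1/2}\geq C^{-1}N^{-\epsilon}.\]
\end{enumerate}
\end{Th}

We deduce this from the next statement, whose proof occupies \S\S\ref{s31}--\ref{s34}.

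\begin{Proposition}\label{key}
If $(D,r)$ is a fundamental pair and $p\nmid D\,c_{g_0}(D,r)$, then $\Sel_p(E^D/\Q)=0$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{twists}]
Take $n=24N$. For $\ell\mid N$, the group $\SL_2(\F_\ell)$ is a direct factor of $\cG$, and its Weil representation is a tensor factor of $\varrho$.

\emph{Step 1. A non-zero form $g$ of type $\varrho$, in characteristic $0$ or $p$, has $g_r\neq0$ for some $r$ prime to $N$.} The span of the coefficient vectors of $g$ is stable under $\varrho$. A non-zero subspace stable under $\SL_2(\F_\ell)$ has non-zero projection to the coordinates with $\ell\nmid r$, because the Fourier transform of the delta function at $0$ is constant. This projection commutes with the other factors of $\cG$. Apply it for each $\ell\mid N$ in turn.

\emph{Step 2. If $p\nmid D'c_{g_0}(D',s)$ and $D'=Dm^2$ with $D$ fundamental, then $D\in\mathcal D_E$.} Let $\ell\mid N$, and decompose $g_0$ according to irreducible automorphic representations. By Step 1, each summand has a non-zero coefficient whose index is a unit square in $\Q_\ell$. By (W3), it has none whose index is in the square class of a non-square unit. Hence $D$ is a square modulo $\ell$, possibly zero. There is therefore a fundamental pair $(D,r)$ with $rm\equiv s\pmod{2N}$. Since $f$ is a newform, $\Sh_{D,r}g_0=c_{g_0}(D,r)f$. M\"obius inversion shows that $c_{g_0}(D,r)$ divides $c_{g_0}(D',s)$. Now apply Proposition \ref{key} and Lemma \ref{basic}(2).

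\emph{Step 3. Removing the indices divisible by $p$.} Let $\vartheta=q\,d/dq$, and let $h$ be the reduction of
\[E_{p-1}\left(\vartheta g_0-\tfrac18E_2g_0\right)+\tfrac18E_{p+1}g_0.\]
This is a cusp form of weight $k=p+\frac52$ and type $\varrho$, with expansion $\vartheta g_0$ modulo $p$. It is non-zero. Indeed, modulo $p$ the forms $E_{p-1}$ and $E_{p+1}$ have no common zero, so $h=0$ would make $g_0/E_{p-1}$ holomorphic of negative weight. Step 2 applies to every index occurring in $h$.

\emph{Step 4. Counting zeros.} Choose $r$ prime to $N$ with $h_r\neq0$. Each $h_r|\gamma$ is a linear combination of the $h_s$. By \eqref{valence}, some index $D'$ occurring in $h$ satisfies $|D'|/4N\leq k/12$. This gives (1).

For (2), keep in \eqref{valence} only the $\gamma$ which are trivial modulo $24$ and upper triangular modulo $N$. They form a proportion $\gg\prod_{\ell\mid N}(\ell+1)^{-1}$ of $\cG$. For such $\gamma$, the form $h_r|\gamma$ is a non-zero multiple of $h_{ur}$, where $u$ runs evenly over $(\Z/2N)^\times$. (A similar use of an orbit of progressions occurs in \cite{Rad}.) Let $D_u$ be the first index occurring in $h_{ur}$. The mean of $|D_u|$ is then $\ll_pN\prod_{\ell\mid N}(\ell+1)$. So at least half of the $u$ satisfy $|D_u|\leq U$, for some $U\asymp_{p,\epsilon}N^{2+\epsilon}$. Since $D_u\equiv u^2r^2\pmod N$, these $D_u$ take $\gg_\epsilon N^{1-\epsilon/2}$ distinct values. Each is a square multiple of an element $D\in\mathcal D_E$, and a given $D$ accounts for at most $\sqrt{U/|D|}$ values. This gives (2).
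\end{proof}

\subsection{Lifting forms and principal parts}\label{s31}
Let $n$ be as in \S\ref{integral}. For $\ell\equiv1\pmod n$, $\ell\neq p$, the operator $T_\ell$ on a form $\sum c(m)q^{m/n}$ of weight $k+\frac12$ replaces $c(m)$ by
\begin{equation}\label{hecke}
c(\ell^2m)+\left(\tfrac m\ell\right)\ell^{k-1}c(m)+\ell^{2k-1}c(m/\ell^2).
\end{equation}
It commutes with $\cG$, so this formula holds at every cusp. On $M^!(W)$ it agrees with the operator of \S\ref{forms}. Let $\fn=(p,T_\ell-a_\ell)$ in the polynomial ring over $W$ in these operators. Principal parts are understood to include constant terms.

\begin{Lemma}\label{cohomology}
Let $\mathcal S\subset\mathcal M_{3/2}$ be the module of cusp forms.
\begin{enumerate}
\item Every $\cG$-invariant element of $(\mathcal M_{3/2}/p)\otimes\varrho$ lifts to $M^!(W)$.
\item $\mathcal S_\fn$ is a projective $W[\cG]$-module.
\item If $\Pi$ is a $\cG$-invariant principal part of type $\varrho$ over $W$, then $t\Pi$ is the principal part of an element of $M^!(W)$ for some $t\notin\fn$.
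\end{enumerate}
\end{Lemma}
\begin{proof}
The stabilizers in $\cG$ of geometric points of $X(n)$ have order prime to $p$. A $p$-subgroup therefore acts freely, and $\mathcal R$ has an element of trace one for it. So $\mathcal M_{3/2}$ and $\mathcal M_{3/2}\otimes\varrho$ are cohomologically trivial, which proves (1). The module $\mathcal P$ of principal parts at all cusps is induced from the stabilizer of a cusp, so it too is cohomologically trivial. There is an exact sequence
\[0\to\mathcal S\to\mathcal M_{3/2}\to\mathcal P\to H^1(X(n),\mathcal L_{3/2}(-\mathcal C))\to0.\]
Suppose that the last term vanishes after localizing at $\fn$. Then $\mathcal S_\fn$ is cohomologically trivial and $W$-free, hence projective. Tensoring the localized sequence with $\varrho$ and taking invariants gives (3).

If it does not vanish, Serre duality gives a non-zero section $\sum b(m)q^{m/n}$ of $\mathcal L_{1/2}$ modulo $p$ whose residue pairing with $\mathcal P$ kills $\fn\mathcal P$. At every cusp, this says
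\[\ell\,b(\ell^2m)+\left(\tfrac m\ell\right)b(m)+b(m/\ell^2)=a_\ell b(m).\]
Some $\ell\equiv1\pmod n$ has $a_\ell\not\equiv\ell+1$, so $b(0)=0$. Multiplying by $E_{p-1}$ gives a cusp form of weight $p-\frac12$, with eigenvalues $a_\ell/\ell$ by \eqref{hecke}. In this weight $H^1$ vanishes, so the form lifts to $W$. By the Deligne--Serre lemma, its eigenvalues lift to those of an eigenform. The corresponding newform has weight $2p-2$ and level prime to $p$, contrary to Lemma \ref{basic}(3).
\end{proof}

\subsection{The Shimura lift modulo $p$}
Let $M$ be the localization at $\fm$ of the cusp forms in $M^!(\Z_p)$, and put $S=S_2(\Gamma_0(N),\Z_p)_\fm$. A bar denotes reduction modulo $p$.

\begin{Proposition}\label{onto}
If $(D,r)$ is a fundamental pair and $p\nmid c_{g_0}(D,r)$, then $\Sh_{D,r}:\overline M\to\overline S$ is surjective.
\end{Proposition}
\begin{proof}
Let $R$ be the universal ring for deformations of $\bar\rho$ with cyclotomic determinant which are flat at $p$, unipotent on inertia at $\ell\mid N$, and unramified elsewhere. By Wiles and Taylor--Wiles \cite[Theorem 3.42]{DDT}, $R$ is the Hecke algebra of $S$ and is a complete intersection. Every eigenform in $S$ is new, since $\bar\rho$ has conductor $N$. Hence $\dim\overline S=\dim\overline R$.

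It suffices to show that $\overline M$ is free over $\overline R$. In that case $\bar g_0=xg_1$, where $x$ generates the simple socle of $\overline R$. As $\Sh_{D,r}\bar g_0\neq0$, the annihilator of $\Sh_{D,r}g_1$ does not contain $x$, so it is zero. Thus $\Sh_{D,r}g_1$ generates $\overline S$.

Extend scalars to $W$. By \cite[\S2.8]{DDT}, there is a set $Q$ of primes $v\equiv1\pmod p$, not dividing $N$, with the following properties. The ring $R_Q$ of deformations allowed to ramify at $Q$ is topologically generated over $W$ by $\#Q$ elements. At each $v\in Q$, a generator of tame inertia acts on the universal deformation by $\op{diag}(\xi_v,\xi_v^{-1})$, and $R_Q/(\xi_v-1)_v=R$. Let $\Delta=\prod_v\langle\delta_v\rangle$ be the maximal quotient of exponent $p$ of $\prod_v\F_v^\times$, where $\delta_v$ is the image of the chosen generator. Write $Q$ also for the product of its elements, and let $\Gamma_Q$ be the kernel of $\Gamma_0(Q)\to\Delta$.

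Let $M_Q$ be the localization at $\fm$ of the cusp forms of weight $3/2$ and type $\varrho$ on $\Gamma_Q$, with coefficients in $W$. Here $T_\ell$ is the adelic Hecke operator at $\ell$, that is, the classical operator divided by the diamond operator $\langle\ell\rangle$. For $n=24NQ$, the module $M_Q$ is a summand of $(\mathcal S_\fn\otimes\varrho)^{\Gamma_Q}$. By Lemma \ref{cohomology}(2), it is free over $W[\Delta]$.

The space $M_Q\otimes\C$ is spanned by $\Delta$-eigenforms whose components lie in a single irreducible $\sigma$. Fix one, with character $\psi$. Let $\rho$ be the lift of $\bar\rho$ attached to the corresponding $\pi$. By (W1), $\rho$ is flat at $p$ and unramified outside $2NQp$. We examine the remaining primes.
\begin{itemize}
\item At $2$, inertia has pro-$p$ image, generated by an element of determinant one which is conjugate to its square. As $p\geq5$, this element is unipotent. If it were non-trivial, we would have $a_2\equiv\pm3$. So $\rho$ is unramified.
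\item At $\ell\mid N$, $\sigma_\ell$ contains the even or the odd half of a Weil representation of $\SL_2(\F_\ell)$. In the even case it has a vector on which the Iwahori subgroup acts by a quadratic character. It is then a constituent of a principal series whose character is quadratic on units. The odd half is cuspidal, and its compact induction is an odd Weil representation. In both cases (W2) shows that inertia acts unipotently up to a quadratic character. That character is trivial, because $\bar\rho$ is unipotent on inertia.
\item At $v\in Q$, the Iwahori subgroup acts on a vector of $\sigma_v$ through $\psi^{\pm1}$. In the same way, (W2) shows that the generator of inertia has eigenvalues $\psi(\delta_v)^{\pm1}$.
\end{itemize}
Since $R_Q$ is generated by traces of Frobenius elements, it acts on $M_Q$ through the Hecke operators. On each eigenform, $\xi_v$ acts as $\delta_v$ or $\delta_v^{-1}$.

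Put $y_v=\xi_v+\xi_v^{-1}-2$, which acts as $\delta_v^{-1}(\delta_v-1)^2$. Consider
\[A=\Fbar[Y_v:v\in Q]/(Y_v^2)_v\longrightarrow B=R_Q/(p,y_v^2)_v,\qquad Y_v\mapsto y_v.\]
As $p>4$, the ring $\Fbar[\Delta]/((\delta_v-1)^4)_v$ is free over $A$. Hence so is $M_Q\otimes_{R_Q}B$. Brochard's criterion \cite{Bro,BIK} says that a finite $B$-module which is flat over $A$ is free over $B$, provided that the embedding dimension of $B$ is at most that of $A$. It applies here. Consequently $M_Q/(p,\xi_v-1)_v$ is free over $\overline R$.

We have $(\xi_v-1)M_Q=(\delta_v-1)M_Q$. Indeed, $M_Q/(\delta_v-1)$ is torsion-free, so $\xi_v-1$ kills it. Thus $(\xi_v-1)/(\delta_v-1)$ is an endomorphism of the lattice $(\delta_v-1)M_Q$, and its eigenvalues are units. So the coinvariants $(M_Q)_\Delta/p$ are free over $\overline R$. The norm identifies $(M_Q)_\Delta$ with $M_Q^\Delta$, the forms on $\Gamma_0(Q)$. The index $\prod_v(v+1)$ is prime to $p$, so the trace map exhibits $M$ as a summand of $M_Q^\Delta$. Hence $\overline M$ is free over the local ring $\overline R$.
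\end{proof}

\subsection{A Heegner point which is not divisible by $p$}
\begin{Lemma}\label{frobenius}
For every $g\in\overline M$ there is $G\in M^!(\Z_{(p)})$ such that
\begin{enumerate}
\item if $wD'\leq0$ and $c_G(D',s)\neq0$, then $v_p(D')=1$;
\item modulo $p$, $c_G(D',s)\equiv0$ when $p\nmid D'$, and $c_G(p^2D',ps)\equiv c_g(D',s)$ for all $D'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $U_p$ be the usual operator on $\F_p((q))$. The Cartier identity $(x^{p-1}\vartheta x)|U_p=\vartheta x$ gives $(x/\vartheta x)^{p-1}|U_p=1$. Taking $x=j$ and $x=j-1728$, we see that $U_p$ sends both $(E_4/E_6)^{p-1}$ and $(E_6/E_4^2)^{p-1}$ to $1$. Therefore the weakly holomorphic form
\[u=\Big(\frac{E_4E_6}{\eta^{24}}\Big)^{p-1}=\Big(1-\frac j{1728}\Big)^p\Big(\frac{E_4}{E_6}\Big)^{p-1}+\Big(\frac j{1728}\Big)^p\Big(\frac{E_6}{E_4^2}\Big)^{p-1},\]
of weight $2-2p$, satisfies $u|U_p=1$. So $u^p=1+\sum_{p\nmid m}u_mq^{pm}$. Put
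\[\overline G=E_{p-1}^{(p-3)/2}\,u^p\sum_rg_r^{p^2}\mathbf e_{pr}.\]
Its weight is $\frac12(p-1)(p-3)+p(2-2p)+\frac32p^2=\frac32$. Raising the matrix entries of $\varrho$ to the power $p^2$ multiplies the indices by $p$, because $p^2\equiv1\pmod8$ and $\sqrt{2N}\in\F_{p^2}$. Hence $\overline G$ has type $\varrho$. Its expansion satisfies (1) and (2) modulo $p$.

Lift $\overline G$ to $G'\in M^!(W)$ by Lemma \ref{cohomology}(1). The principal part of $G'$ is $\Pi_1+p\Pi_2$, with $\Pi_1$ supported on $v_p(D')=1$. By Lemma \ref{cohomology}(3), some $G''$ has principal part $t\Pi_2$, with $t\notin\fn$. The Hecke operators respect (1) and (2), so $tG'-pG''$ satisfies these conditions for $tg$. On $\overline M\otimes\Fbar$, the operator $t$ has an inverse which is a polynomial in $t$. This gives a solution for $g$ over $W$. The conditions are linear and defined over $\Z_{(p)}$, so there is a solution over $\Z_{(p)}$.
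\end{proof}

For $F\in\overline S$, let $\omega_F=F(q^p)\,dq/q$. This is the differential on $X_0(N)_{\F_p}$ attached to $F^p/E_{p-1}^2$. Its poles are at most double and lie at supersingular points. There are none at elliptic points, where $F$ vanishes. Its residues are zero, since the Cartier operator sends it to the regular differential $F\,dq/q$. For a local parameter $t$ at a geometric point $x$, write $f\,dq/q=(\alpha_x+O(t))dt$ and $\omega_F=(\beta_xt^{-2}+O(1))dt$. Put
\[\langle f,F\rangle=\sum_x\alpha_x\beta_x.\]

\begin{Lemma}\label{pairing}
There is $F\in\overline S$ with $\langle f,F\rangle\neq0$.
\end{Lemma}
\begin{proof}
The principal parts $-\beta_x/t$ define a class $[F]\in H^1(X_0(N)_{\F_p},\cO)$, whose Serre pairing with $f$ is $\pm\langle f,F\rangle$. The map $F\mapsto[F]$ commutes with the correspondences $T_\ell$. Indeed, $F\mapsto\omega_F$ does so by its $q$-expansion, pullback and trace commute with $d$, and the ramification indices involved are at most $3<p$. So we obtain a map from $\overline S$ to its dual, and it suffices to prove that it is injective.

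Otherwise its kernel contains some $F\neq0$ killed by $\fm$. There is then a function $h$ with principal parts $-\beta_x/t$. It is not constant, for if $\omega_F$ were regular, $F$ would be divisible by $E_{p-1}$. Each $(T_\ell-a_\ell)h$ has no poles, so is constant. As $\fm$ is not Eisenstein, we may add a constant to $h$ to make all of these zero. Then $E_{p-1}h$ is a holomorphic form of weight $p-1$ with Hecke eigenvalues $a_\ell/\ell$. This contradicts Lemma \ref{basic}(3).
\end{proof}

Let $\phi:X_0(N)\to E$ be a parametrization of least degree with $\phi(\infty)=0$. The N\'eron differential pulls back to a $p$-adic unit times $f\,dq/q$, by \cite[Corollary 4.1]{Maz78} and the irreducibility of $\bar\rho$. By the endomorphism ring of a point of $Y_0(N)$ we mean that of the corresponding isogeny.

\begin{Proposition}\label{heegner}
Let $(D,r)$ be as in Proposition \ref{key}. There are an imaginary quadratic field $K$ ramified at $p$, an order $\cO\subset K$ with ring class field $H$, and a divisor $Z=\sum n_zz$ supported on points with endomorphism ring $\cO$, such that
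\[\gamma Z=\chi_D\chi_K(\gamma)Z\quad\text{for all }\gamma\in G_\Q,\qquad \sum n_z\phi(z)\notin pE(H).\]
\end{Proposition}
\begin{proof}
Choose $F$ as in Lemma \ref{pairing}, and $\ell\nmid 6Np$ with $a_\ell\not\equiv\ell+1$. The operator $T=T_\ell-\ell-1$ is invertible on $\overline M$. By Proposition \ref{onto}, $F=\Sh_{D,r}(Tg)$ for some $g\in\overline M$. Let $G$ be given by Lemma \ref{frobenius} for $g$, and put
\[\omega=\Sh_{D,r}(TG)\,dq/q.\]
Since $N$ is squarefree, $T$ kills residues at the cusps, so $\omega$ is regular there. Its $q$-expansion has coefficients in $\Z_{(p)}$. Thus $\omega$ is defined over $\Q$ and has no pole along the special fibre. As $p\nmid D$, Lemma \ref{frobenius}(2) shows that it reduces to $\omega_F$.

By Proposition \ref{lift} and Lemma \ref{frobenius}(1), every pole $z$ of $\omega$ has complex multiplication by an order of conductor prime to $p$, in a field $K$ whose discriminant $d_K$ is divisible by $p$. The residue is $n_z/\sqrt{Dd_K}$ with $n_z\in\Z_{(p)}$. After scaling by an integer prime to $p$, we have $n_z\in\Z$. Let $Z_\cO=\sum n_zz$, the sum being over the poles with endomorphism ring $\cO$. Because $\omega$ is defined over $\Q$, each $Z_\cO$ transforms by $\chi_D\chi_K$.

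Put $\varpi=\sqrt p$, and let $\iota$ be the non-trivial automorphism of $W[\varpi]$ over $W$. All the ring class fields which occur lie in $W[\varpi][1/p]$. The residue at $z$ is $b_z/\varpi$ with $b_z\in W$, and the residue at $\iota z$ is its negative. Let $t$ be a parameter over $W$ at the reduction $x$ of $z$. Write $t(z)=t_0+t_1\varpi$, with $t_0\in pW$ and $t_1\in W$. The pair $\{z,\iota z\}$ contributes to the polar part of $\omega$ the term
\[\frac{b_z}\varpi\Big(\frac{dt}{t-t(z)}-\frac{dt}{t-t(\iota z)}\Big)=\frac{2b_zt_1\,dt}{(t-t_0)^2-pt_1^2}\equiv2b_zt_1\frac{dt}{t^2}\pmod p.\]
By Weierstrass division, $\omega$ differs from the sum of these terms by an element of $W[[t]]dt$. So $\beta_x$ is the sum of the $2b_zt_1$ over the pairs above $x$.

Let $\partial:E(W[\varpi])\to\Fbar$ send $P$ to the class of $P-\iota P$ in $\widehat E(\varpi)/\widehat E(\varpi^2)\cong\Fbar$. This is a homomorphism. With a suitable scaling of the last isomorphism, $\partial\phi(z)=2t_1\alpha_x$. Hence
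\[0\neq\langle f,F\rangle=\frac12\sum_zb_z\,\partial\phi(z)=\frac12\sum_\cO\frac{\varpi}{\sqrt{Dd_K}}\,\partial\phi(Z_\cO).\]
Some $\partial\phi(Z_\cO)$ is therefore non-zero, and this $\phi(Z_\cO)$ is not divisible by $p$ in $E(H)$.
\end{proof}

\subsection{Descent}\label{s34}
What follows is Kolyvagin's argument, as presented in \cite{Gro}. We give the details, since our discriminants need not be prime to $N$, and $p$ may divide $[H:K]$.

\begin{proof}[Proof of Proposition \ref{key}]
Take $K,\cO,H,Z$ from Proposition \ref{heegner}, and put $y=\sum n_z\phi(z)$. Then $\cO^\times=\{\pm1\}$, the group $\Gal(H/K)$ acts freely on the support of $Z$, and $\sqrt D\in H$. Let $V=E^D[p]$, and suppose that $s\in\Sel_p(E^D/\Q)$ is non-zero. The point $y$ defines a non-zero Kummer class $s'\in H^1(\Q,V\otimes\chi_K)$.

Let $L=H(E[p])$. Since $H/\Q$ is solvable, $\Gal(L/H)$ contains $\SL_2(\F_p)$. Its element $-1$ is central in $\Gal(L/\Q)$. Thus $s$ and $s'$ restrict to non-zero, hence surjective, homomorphisms on $G_L$. Let $\tau$ be complex conjugation. The map $\gamma\mapsto s((\tau\gamma)^2)=(1+\tau)s(\gamma)$ is a non-zero homomorphism on $G_L$, and so is its analogue for $s'$. Choose $\gamma$ outside both kernels. Choose a large prime $\ell$ with Frobenius $\tau\gamma$ in the field cut out by $s$ and $s'$ over $L$. Then $\ell$ is inert in $K$, $p$ divides $\ell+1$ and $a_\ell$, the localization $s_\ell$ is non-zero, and the reduction $\widetilde y$ is not in $p\widetilde E(\F_{\ell^2})$.

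Let $H'$ be the ring class field of $\Z+\ell\cO$. The group $\Gal(H'/H)=\langle\sigma\rangle$ is cyclic of order $\ell+1$. The extension is totally ramified above $\ell$ and unramified elsewhere. For $z$ in the support of $Z$, the divisor $T_\ell z$ is a single orbit $\sum_i\sigma^iz'$. Put $P_z=\sum_{i=1}^\ell i\sigma^i\phi(z')$. Then
\[(\sigma-1)P_z=(\ell+1)\phi(z')-a_\ell\phi(z)\in pE(H').\]
As $E(H')[p]=0$, the Kummer class of $P_z$ descends uniquely to a class $\kappa_z\in H^1(H,E[p])$, independent of $z'$. Conjugation by $\gamma\in G_\Q$ sends $\sigma$ to $\sigma^{\chi_K(\gamma)}$, so $\gamma\kappa_z=\chi_K(\gamma)\kappa_{\gamma z}$. Hence $\sum n_z\kappa_z$ transforms by $\chi_D$, and descends uniquely to $\kappa\in H^1(\Q,V)$.

Above $\ell$, the point $z'$ reduces to the Frobenius image of the reduction of $z$. So, as in \cite[Proposition 6.2]{Gro}, the value of $\kappa$ on an element of inertia lifting $\sigma$ is
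\[\pm\Big(\frac{\ell+1}p\op{Frob}_\ell-\frac{a_\ell}p\Big)\widetilde y.\]
The two Frobenius eigenspaces in $\widetilde E(\F_{\ell^2})[p^\infty]$ are cyclic, and their orders are the $p$-parts of $\ell+1\mp a_\ell$. The displayed point is therefore non-zero, and $\kappa$ is ramified at $\ell$. The unramified subspace of $H^1(\Q_\ell,V)$ is spanned by $s_\ell$ and is its own annihilator. So the local Tate pairing $\langle\kappa,s\rangle_\ell$ is non-zero.

Now let $v\neq\ell$ be a prime. Let $\kappa'=\sum n_z\kappa_z$, summed over representatives of the $\Gal(H/K)$-orbits and viewed in $H^1(H,V)$. Its corestriction to $\Q$ is $2\kappa$, so
\[2\langle\kappa,s\rangle_v=\sum_{\mathfrak v\mid v}\langle\kappa',s\rangle_{\mathfrak v}.\]
Since $p\nmid c_v(E^D)$, the class $s_v$ comes from a point on the identity component of the N\'eron model. Over $H_{\mathfrak v}$ that point is still on the identity component. By Lang's theorem it is a norm from the unramified extension $H'_{\mathfrak v'}$. Over this field $\kappa'$ is a Kummer class, and Kummer classes pair to zero. The projection formula gives $\langle\kappa',s\rangle_{\mathfrak v}=0$.

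Thus the sum of the local pairings of $\kappa$ with $s$ is non-zero, contrary to global reciprocity.
\end{proof}

\section{Results for a fixed prime and varying elliptic curve}

\begin{Th}\label{main}
Let $p\geq5$ and $*\in\{\op{ord},\op{ss}\}$.
\begin{enumerate}
\item For large $X$, the curves in $\cZ_p^*(X)$ have $\gg_pX^{5/42}$ distinct $j$-invariants.
\item If $\#\cZ_p^*(X)=O(X^\theta)$, then $\theta\geq11/78$.
\end{enumerate}
\end{Th}

The one further input is that admissible curves are plentiful.

\begin{Lemma}\label{seeds}
For large $Y$, there are $\gg_pY^{5/6}$ admissible curves with reduction of type $*$ at $p$, with height and conductor $O(Y)$, and with distinct $j$-invariants different from $0$ and $1728$.
\end{Lemma}
\begin{proof}
Consider the curves
\[y^2+y=x^3+ax+b,\qquad 1\leq a\leq Y^{1/3},\quad1\leq b\leq Y^{1/2},\quad a\equiv2\pmod6.\]
The discriminant $\delta=-64a^3-27(4b+1)^2$ is prime to $6$, and $a_2=0$. A short model has $(A,B)=(16a,16(4b+1))$.

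By Deuring's theorem, we can fix $(a,b)$ modulo $p$ so that the reduction is smooth, with $a_p=0$ if $*=\op{ss}$ and $a_p=2$ if $*=\op{ord}$. In the ordinary case, $E[p]$ is tamely ramified only if the Serre--Tate parameter is a $p$-th power in $W$. Then $E$ agrees modulo $p^2$ with the canonical lift. Isomorphic deformations differ by $(A,B)\mapsto(u^4A,u^6B)$ with $u\equiv1\pmod p$. So this excludes at most $p$ of the $p^2$ lifts of $(a,b)$ modulo $p^2$. Fix one of the others.

For each $\ell\nmid6p$, discard the pairs with $\ell\mid\gcd(a,4b+1)$, and those with $\ell\nmid a$ and $\ell^4\mid\delta$. In the second case $b$ lies in at most two classes modulo $\ell^4$ for each $a$, and $\ell\ll Y^{1/4}$. The local density discarded is at most $\ell^{-2}+2\ell^{-4}$. The primes $\ell>z$ together discard $O(Y^{5/6}/z+Y^{7/12})$ pairs. Hence a positive proportion of the pairs remains.

For these pairs, $c_4=-48a$ is prime to $\delta$. So the model is minimal and semistable, and $v_\ell(\delta)\leq3<p$ for all $\ell$. The curve is thus admissible. Finally, $j$ determines the reduced fraction $a^3/(4b+1)^2$, and hence $(a,b)$.
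\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ run over the curves of Lemma \ref{seeds}. For $D\in\mathcal D_E$, the twist $E^D$ lies in $\cZ_p^*$ and has height $O(YD^6)$. Distinct pairs $(E,D)$ give non-isomorphic curves. By Theorem \ref{twists}(1), each $E$ has such a twist of height $O_p(Y^7)$. Taking $Y$ to be a small multiple of $X^{1/7}$ proves (1).

In (2) we have $\theta\geq5/42>1/12$, by (1). The number of pairs $(E,D)$ with $2^i\leq|D|<2^{i+1}$ is $O((2^{6i}Y)^\theta)$. Summing Theorem \ref{twists}(2) over $E$ gives
\[Y^{5/6-\epsilon}\ll\sum_{2^i\ll Y^{2+\epsilon}}2^{-i/2}(2^{6i}Y)^\theta\ll Y^{\theta+(2+\epsilon)(6\theta-1/2)}.\]
Letting $Y\to\infty$ and then $\epsilon\to0$, we obtain $5/6\leq13\theta-1$.
\end{proof}

\section{Results for a growing prime and varying elliptic curve}
Recall that $\cA$ is the set of curves with $L(E,1)\neq0$. Since $\#\cA(X)\gg\#\cE(X)$ by \cite{BS}, Theorem B follows from the next result by Markov's inequality.

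\begin{Th}\label{average}
Let $X\to\infty$, with $P/\log X\to\infty$ and $P\leq X^{1/3}$. Then
\[\frac{\log P}P\sum_{P<p\leq2P}\frac{\#(\cA\setminus\cZ_p)(X)}{\#\cE(X)}\longrightarrow0.\]
\end{Th}
\begin{proof}
Fix $z\geq3$. Discard the curves with additive reduction at a prime above $z$, which have upper density $O(1/z)$. Discard also those with a non-surjective mod $\ell$ representation for some $\ell$, which have density zero \cite{Duk}.

A remaining curve $E\in\cA(X)$ is optimal and has no rational torsion. Its Manin constant $c$ is $O_z(1)$ by \cite[Theorem 1.3]{Pas}. The cusp $0$ maps to the origin, so $m_E=2cL(E,1)/\Omega_E$ is a non-zero integer, where $\Omega_E$ is the real N\'eron period. The trivial bounds $L(E,1)\ll X$ and $\Omega_E\gg X^{-1/12}$ give $\log|m_E\Delta_E|\ll_z\log X$. So the primes dividing $m_E\Delta_E$ form a proportion $O_z(\log X/P)$ of the primes in $(P,2P]$.

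Let $p$ be any other prime in this interval. By Kato's bound \cite{Kat} (see \cite[Proposition 21]{Wut}), $v_p(\#\Sha(E/\Q))\leq v_p(L(E,1)/\Omega_E)\leq0$. Hence $\Sel_p(E/\Q)=0$. Each Tamagawa number is $O(\log X)$, so is less than $p$. By Lemma \ref{criterion}, $E\in\cZ_p$ unless $a_p=1$.

The number of pairs $(A,B)$ modulo $p$ with $a_p=1$ is $O(p^{3/2}\log^2p)$, by Deuring's formula \cite[\S1]{Len}. Since $p\leq2X^{1/3}$, each residue class contains $O(X^{5/6}/p^2)$ curves of $\cE(X)$. The expression in the theorem is therefore
\[O(1/z)+o(1)+O_z(\log X/P)+O(P^{-1/2}\log^2P).\]
Let $X\to\infty$, and then $z\to\infty$.
\end{proof}

\begin{Remark}
The converse theorem in the preprint \cite{OAI}, which is not used above, implies that $\cZ_p\subset\cA$. Theorem B then reads $\#\cZ_p(X)\sim\#\cA(X)$. The argument stops at $P\asymp\log X$, because an integer of the size of $m_E$ could be divisible by every prime up to a small multiple of $\log X$.
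\end{Remark}

\begin{thebibliography}{99}
\bibitem{AE} C.~Alfes and S.~Ehlen, Twisted traces of CM values of weak Maass forms, \emph{J. Number Theory} 133 (2013).
\bibitem{BS} M.~Bhargava and A.~Shankar, Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank 0, \emph{Ann. of Math.} 181 (2015).
\bibitem{Bor} R.~Borcherds, Automorphic forms with singularities on Grassmannians, \emph{Invent. Math.} 132 (1998).
\bibitem{Bro} S.~Brochard, Proof of de Smit's conjecture: a freeness criterion, \emph{Compos. Math.} 153 (2017).
\bibitem{BIK} S.~Brochard, S.~Iyengar and C.~Khare, A freeness criterion without patching for modules over local rings, \emph{J. Inst. Math. Jussieu} 22 (2023).
\bibitem{BO} J.~Bruinier and K.~Ono, Heegner divisors, $L$-functions and harmonic weak Maass forms, \emph{Ann. of Math.} 172 (2010).
\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, Fermat's Last Theorem, in \emph{Current Developments in Mathematics, 1995}.
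\bibitem{Dia} F.~Diamond, The Taylor--Wiles construction and multiplicity one, \emph{Invent. Math.} 128 (1997).
\bibitem{Duk} W.~Duke, Elliptic curves with no exceptional primes, \emph{C. R. Acad. Sci. Paris} 325 (1997).
\bibitem{Edi} B.~Edixhoven, The weight in Serre's conjectures on modular forms, \emph{Invent. Math.} 109 (1992).
\bibitem{GZ} H.~Geng and S.~Zhai, On Greenberg's conjecture for elliptic curves, arXiv:2612.29268.
\bibitem{Gre} R.~Greenberg, Iwasawa theory for elliptic curves, in \emph{Lecture Notes in Math.} 1716 (1999).
\bibitem{Gro} B.~Gross, Kolyvagin's work on modular elliptic curves, in \emph{$L$-functions and Arithmetic}, Cambridge, 1991.
\bibitem{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, Heegner points and derivatives of $L$-series II, \emph{Math. Ann.} 278 (1987).
\bibitem{JO} K.~James and K.~Ono, Selmer groups of quadratic twists of elliptic curves, \emph{Math. Ann.} 314 (1999).
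\bibitem{Joc} N.~Jochnowitz, A $p$-adic conjecture about derivatives of $L$-series attached to modular forms, \emph{Contemp. Math.} 165 (1994).
\bibitem{Kat} K.~Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004).
\bibitem{Kim} B.~D.~Kim, The plus/minus Selmer groups for supersingular primes, \emph{J. Aust. Math. Soc.} 95 (2013).
\bibitem{Kob} S.~Kobayashi, Iwasawa theory for elliptic curves at supersingular primes, \emph{Invent. Math.} 152 (2003).
\bibitem{KO} W.~Kohnen and K.~Ono, Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication, \emph{Invent. Math.} 135 (1999).
\bibitem{KR} D.~Kundu and A.~Ray, Statistics for Iwasawa invariants of elliptic curves, arXiv:2102.02411.
\bibitem{KR2} D.~Kundu and A.~Ray, Statistics for Iwasawa invariants of elliptic curves, II, arXiv:2106.12095.
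\bibitem{Len} H.~W.~Lenstra, Factoring integers with elliptic curves, \emph{Ann. of Math.} 126 (1987).
\bibitem{Maz72} B.~Mazur, Rational points of abelian varieties with values in towers of number fields, \emph{Invent. Math.} 18 (1972).
\bibitem{Maz78} B.~Mazur, Rational isogenies of prime degree, \emph{Invent. Math.} 44 (1978).
\bibitem{McG} W.~McGraw, The rationality of vector valued modular forms associated with the Weil representation, \emph{Math. Ann.} 326 (2003).
\bibitem{OAI} OpenAI, The Selmer converse for elliptic curves at every prime, preprint, github.com/openai/math (2026).
\bibitem{Pas} H.~Pasten, Shimura curves and the $abc$ conjecture, \emph{J. Number Theory} 254 (2024).
\bibitem{Pra} K.~Prasanna, On $p$-adic properties of central $L$-values of quadratic twists of an elliptic curve, \emph{Canad. J. Math.} 62 (2010).
\bibitem{Rad} S.~Radu, An algorithmic approach to Ramanujan's congruences, \emph{Ramanujan J.} 20 (2009).
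\bibitem{Ray} A.~Ray, Statistics for Iwasawa invariants of elliptic curves, III, arXiv:2404.09009.
\bibitem{Ser} J.-P.~Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \emph{Invent. Math.} 15 (1972).
\bibitem{Sko} N.-P.~Skoruppa, Developments in the theory of Jacobi forms, in \emph{Automorphic Functions and their Applications}, Khabarovsk, 1990; Binary quadratic forms and the Fourier coefficients of elliptic and Jacobi modular forms, \emph{J. reine angew. Math.} 411 (1990).
\bibitem{SZ} N.-P.~Skoruppa and D.~Zagier, Jacobi forms and a certain space of modular forms, \emph{Invent. Math.} 94 (1988).
\bibitem{Wal} J.-L.~Waldspurger, Correspondance de Shimura, \emph{J. Math. Pures Appl.} 59 (1980); Correspondances de Shimura et quaternions, \emph{Forum Math.} 3 (1991).
\bibitem{Zag} D.~Zagier, Traces of singular moduli, in \emph{Motives, Polylogarithms and Hodge Theory}, International Press, 2002.
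\end{thebibliography}
\end{document}
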